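\documentstyle{article}

\makeatletter
\@addtoreset{equation}{section}
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newfont{\germ}{eufm10}
\def\geh{\mbox{\germ g}}
\def\gbar{\overline{\geh}}
\def\B{{\cal B}}
\def\R{{\cal R}}
\def\W{{\cal W}}
\def\Z{{\bf Z}}
\def\la{\lambda}
\def\La{\Lambda}
\def\ot{\otimes}
\def\ol#1{\overline{#1}}
\def\wt{\mbox{\sl wt}\,}
\def\ch{\mbox{\rm ch}\,}
\def\rk{\mbox{\rm rank}\,}
\def\sgn{\mbox{\rm sgn}}
\def\Proof{\noindent{\sl Proof.}\quad}
\def\qed{~\rule{1mm}{2.5mm}}

\begin{document}

\title{Crystals for Minimal Models of\\ Principal $W$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
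\noindent
We give a cancellation-free formula for the character of every simple module
of every minimal model of a principal $W$-algebra, unitary or not, in all Lie
types. The character counts pairs consisting of an element of an integrable
affine crystal and a coloured partition. In some cases of type $A$ a core
partition is added. Demazure crystals give finite approximations, which in the
classical types are sums over unrestricted paths in perfect crystals.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Let $\gbar$ be a simple Lie algebra of rank $n$, and let $\geh$ be its untwisted
affinization. The Weyl--Kac formula writes the character of an integrable
module $V(\la)$ as an alternating sum. The crystal $\B(\la)$ writes it as a
count. In the path realization \cite{KMN1,KMN2} this count is a one dimensional
configuration sum, and Demazure crystals cut it down to finite length
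\cite{KMOU,KMOTU}.

One source of this theory is the family of restricted solid-on-solid models,
whose configuration sums are characters of minimal models. The minimal models
$\W(p,u)$ of the principal $W$-algebra of $\gbar$ depend on two coprime integers
$p,u$, and their characters are again alternating sums \cite{FKW,A1}. If $\gbar$ is
simply laced and $|p-u|=1$, they are branching functions for a tensor product
of integrable modules, so they count highest weight elements in a tensor
product of crystals. For the other pairs $(p,u)$ one tensor factor is only
admissible, and this argument is lost. In type $A$ there are substitutes, namely
the restricted paths of \cite{FB,N} and the cylindric partitions of
\cite{Bu,GK,FFJMM,FW}. These constructions are particular to type $A$.

Here we obtain a counting formula for all $\gbar$ and all $(p,u)$. A simple
$\W(p,u)$-module is labelled by a dominant weight $\la$ of $\geh$ of level
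$p-h^\vee$, and by a grading $\deg\alpha_i=y_i\ge1$ of the root lattice of $\geh$ with
$\deg\delta=u$. Let $\chi_{\la,y}(q)=1+\cdots$ be its normalized character. Put
$\deg b=\deg(\la-\wt b)$ for $b\in\B(\la)$, and let $N(d)$ be the number of positive
roots of $\geh$ of degree $d$, counted with multiplicity. By the dualities recalled
in section \ref{subsec:min}, every minimal model can be presented so that
\begin{equation}\label{eq:normal}
\begin{array}{ll}
u>p&\mbox{in type }A_n,\\
u\mbox{ is prime to }3&\mbox{in types }E_6,G_2,\\
u\mbox{ is odd}&\mbox{in all other types.}
\end{array}
\end{equation}

\begin{theorem}\label{th:main}
Assume (\ref{eq:normal}). For every simple $\W(p,u)$-module,
\begin{equation}\label{eq:main}
\chi_{\la,y}(q)=\sum_{b\in\B(\la)}\ \sum_{\pi\in\R_y}q^{\deg b+|\pi|}.
\end{equation}
Outside type $A$ we have $N(d)\le n$ for all $d$, and $\R_y$ is the set of partitions
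in which a part $d$ comes in $n-N(d)$ colours. The same holds in type $A$, unless
$(y_0,\dots,y_n)$ is fixed by a nontrivial rotation. In that case $\R_y$ is the set
of pairs of a core and a coloured partition given in section \ref{sec:A}.
\end{theorem}

For example, take $\gbar=G_2$, $u=8$ and $(y_0,y_1,y_2)=(3,1,1)$. The positive roots
of $G_2$ have heights $1,1,2,3,4,5$. Hence $N(d)=1$ for $d\equiv2$ mod $4$, and $N(d)=2$
otherwise. So for every odd $p\ge5$, $\R_y$ consists of the partitions into parts
congruent to $2$ mod $4$. For $p=5$ and $\la=\La_0$, the right side of (\ref{eq:main}) is
\begin{eqnarray*}
&&(1+q^3+q^4+q^5+q^6+2q^7+2q^8+\cdots)(1+q^2+q^4+2q^6+2q^8+\cdots)\\
&&\qquad=1+q^2+q^3+2q^4+2q^5+4q^6+4q^7+6q^8+\cdots.
\end{eqnarray*}

The proof has two steps. The first, which is short, factors $\chi_{\la,y}$ into a
specialized character of $V(\la)$ and an infinite product. It rests on the known
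fact that the alternating sum is a specialized Weyl--Kac numerator \cite{KW,FKW}.
This fact has been used to find cases where the character is itself a product
\cite{FKW,M,ABEY}, and such products go back to \cite{LW}. In general the product has
factors $1-q^d$ in its numerator, so the factorization is not yet a counting
formula. For type $A$ such factors are noted in \cite[Remark 3.4]{Gr}, together with
their absence in the aperiodic case. The second step removes them in every
type. We show that outside type $A$ they cannot occur under (\ref{eq:normal}), and
that in type $A$ a single core absorbs them.

Section 1 contains the factorization, a criterion for (\ref{eq:main}), and a lemma on
roots of a given degree. Sections 2 to 5 treat the Lie types in turn. Section 6
gives the forms of the result in terms of Demazure crystals, paths and fermionic
sums. Section 7 records what is left open.

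\section{Crystals for minimal models}

\subsection{Crystals}

Let $\Phi$, $\ol W$, $Q$, $Q^\vee$ be the root system, Weyl group, root lattice and coroot
lattice of $\gbar$. Let $\theta$ be the highest root, with $(\theta,\theta)=2$. We write
$\ol\rho$ and $\ol\rho^\vee$ for the half sums of the positive roots and coroots, $h$ and $h^\vee$
for the Coxeter and dual Coxeter numbers, and $r^\vee\in\{1,2,3\}$ for the lacing number.

For $\geh$ we follow \cite{Kac}. Thus $\alpha_0=\delta-\theta$, and the Weyl group $W$ consists of
the elements $t_\beta w$ with $\beta\in Q^\vee$, $w\in\ol W$. The real roots are $\alpha+j\delta$
($\alpha\in\Phi$, $j\in\Z$). The imaginary roots $j\delta$ $(j\ne0)$ have multiplicity $n$.

A dominant integral weight of level $l$ is written $\la=\ol\la+l\La_0$. Its crystal
satisfies $\ch V(\la)=\sum_{b\in\B(\la)}e^{\wt b}$ \cite{K1}. In every type it has an explicit
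model by Lakshmibai--Seshadri paths \cite{Li}.

\subsection{Minimal models}\label{subsec:min}

The minimal model $\W(p,u)$ is the simple principal $W$-algebra of $\gbar$ at a
nondegenerate admissible level $-h^\vee+p/u$, where $\gcd(p,u)=1$.

If $r^\vee>1$ divides $u$, Feigin--Frenkel duality \cite{FF,AFO} identifies $\W(p,u)$
with the model of the Langlands dual algebra with parameters $(u/r^\vee,p)$.
In that case $p$ is prime to $r^\vee$. So we may, and do, assume $\gcd(u,r^\vee)=1$.
The conditions on the level then read
\[
p\ge h^\vee,\qquad u\ge h.
\]

We use the following result of \cite{FKW,A1,A2}. Let $\la$ be a dominant integral
weight of level $p-h^\vee$, and let $\mu$ be a dominant integral coweight of $\gbar$ with
$(\mu,\theta)\le u-h$. Put
\[
x=\ol\la+\ol\rho,\qquad y=\mu+\ol\rho^\vee.
\]
Each such pair labels a simple $\W(p,u)$-module, and every simple module is
obtained. Up to a power of $q$, its character is
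\begin{eqnarray}
\chi_{\la,y}(q)&=&\frac1{(q;q)_\infty^n}
\sum_{w\in\ol W}\sum_{\beta\in Q^\vee}\sgn(w)\,q^{E(w,\beta)},\label{eq:fkw}\\
E(w,\beta)&=&\frac{|u(wx+p\beta)-py|^2-|ux-py|^2}{2pu}.\nonumber
\end{eqnarray}
Here $(q;q)_\infty=\prod_{d\ge1}(1-q^d)$. We also use (\ref{eq:fkw}) as the definition of
$\chi_{\la,y}$ when $p,u$ are not coprime.

Suppose $\gbar$ is simply laced. Then $h=h^\vee$, weights are coweights, and
\[
|u(wx+p\beta)-py|=|p(w^{-1}y-uw^{-1}\beta)-ux|.
\]
So (\ref{eq:fkw}) is unchanged by the exchange $(p,x)\leftrightarrow(u,y)$. Since $p$ and $u$ are
coprime and at least $2$, they are distinct, one of them is odd, and one of them
is prime to $3$. Hence (\ref{eq:normal}) can be arranged by this exchange. If $\gbar$ is
not simply laced, (\ref{eq:normal}) is just the condition $\gcd(u,r^\vee)=1$.

\subsection{Factorization}

Grade the root lattice of $\geh$ by
\[
\deg(\gamma+j\delta)=(\gamma,y)+ju\qquad(\gamma\in Q,\ j\in\Z),
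\]
and put $y_i=\deg\alpha_i$. Since $(\ol\rho^\vee,\theta)=h-1$, we have
\begin{equation}\label{eq:reg}
0<(\alpha,y)<u\qquad\mbox{for every positive }\alpha\in\Phi.
\end{equation}
In particular $y_i\ge1$ for $0\le i\le n$, and a root of $\geh$ is positive exactly when
its degree is positive. By (\ref{eq:reg}), no real root has degree divisible by $u$.
Therefore
\begin{equation}\label{eq:N}
N(d)=\left\{\begin{array}{ll}
n&\mbox{if }u\mbox{ divides }d,\\
\#\{\alpha\in\Phi\mid(\alpha,y)\equiv d\bmod u\}&\mbox{otherwise.}
\end{array}\right.
\end{equation}

\begin{proposition}\label{prop:fac}
Put $\Omega_y(q)=\prod_{d\ge1}(1-q^d)^{N(d)-n}$. Then
\[
\chi_{\la,y}(q)=\Omega_y(q)\sum_{b\in\B(\la)}q^{\deg b}.
\]
\end{proposition}

\Proof
We have $\la+\rho=x+p\La_0$. By the formula for translations \cite[(6.5.2)]{Kac},
\[
\la+\rho-t_\beta w(\la+\rho)=x-wx-p\beta+\frac{|wx+p\beta|^2-|x|^2}{2p}\,\delta.
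\]
The degree of this element is
\[
(x-wx-p\beta,y)+\frac u{2p}\left(|wx+p\beta|^2-|x|^2\right)=E(w,\beta).
\]
The Weyl--Kac formula states that
\[
\sum_{v\in W}\sgn(v)\,e^{v(\la+\rho)-\la-\rho}
=\prod_{\alpha>0}(1-e^{-\alpha})^{{\rm mult}\,\alpha}\sum_{b\in\B(\la)}e^{\wt b-\la}.
\]
Substitute $e^{-\alpha_i}=q^{y_i}$, which is allowed because every $y_i$ is positive.
Since $\sgn(t_\beta w)=\sgn(w)$, the left side becomes the double sum in (\ref{eq:fkw}).
The product becomes $\prod_d(1-q^d)^{N(d)}$. Now divide by $(q;q)_\infty^n$.
\qed

\subsection{Criterion}

Let $c(1),c(2),\dots$ be nonnegative integers. A {\em $c$-coloured partition} is a
finite multiset of pairs $(d,a)$ with $d\ge1$ and $1\le a\le c(d)$. Its size is the sum of
the first entries. These partitions have generating function $\prod_d(1-q^d)^{-c(d)}$.
Consider the following condition on $(u,y)$.
\begin{description}
\item[(C)] $N(d)\le n$ for every $d\ge1$.
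\end{description}
Proposition \ref{prop:fac} gives at once

\begin{theorem}\label{th:crit}
If {\rm (C)} holds, then (\ref{eq:main}) is valid for every $p\ge h^\vee$ and every $\la$ of level
$p-h^\vee$, with $\R_y$ the set of $c$-coloured partitions for $c(d)=n-N(d)$.
\end{theorem}

\begin{remark}
Condition {\rm (C)} can fail in every type. If $y_0=\cdots=y_n=1$, so that $u=h$, then
$N(1)=n+1$ and $\Omega_y=1-q+\cdots$.
\end{remark}

\subsection{Roots of a given degree}\label{subsec:roots}

Fix $d$ not divisible by $u$. Let $m\ge2$ be the order of $d$ in $\Z/u\Z$, and put
\[
\Phi'=\{\alpha\in\Phi\mid m(\alpha,y)\equiv0\bmod u\}.
\]
This is a closed root subsystem of $\Phi$, and it contains all the roots counted by
$N(d)$ in (\ref{eq:N}). Call an irreducible component of $\Phi'$ {\em tight} if its Coxeter
number is $m$. Let $s$ be the number of tight components.

\begin{lemma}\label{lem:key}
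\begin{description}
\item[(1)] Every component of $\Phi'$ has Coxeter number at most $m$.
\item[(2)] A tight component has a base whose elements $\beta$ all satisfy
$(\beta,y)\equiv d$ mod $u$.
\item[(3)] $N(d)\le\rk\Phi'+s$.
\end{description}
\end{lemma}

\Proof
Let $\Psi$ be a component of $\Phi'$, with Coxeter number $h_\Psi$. The elements of
$\Z/u\Z$ killed by $m$ are the multiples of $d$. Hence there is a homomorphism
$z:\Z\Psi\to\Z$ such that
\[
(\alpha,y)\equiv z(\alpha)\,d\bmod u\qquad(\alpha\in\Psi).
\]
We may add to $z$ any element of $m\Z\Psi^\vee$. By (\ref{eq:reg}), no $z(\alpha)$ with
$\alpha\in\Psi$ is divisible by $m$. So $z/m$ lies in an open alcove of $\Psi$. The affine Weyl
group of $\Psi$ is transitive on alcoves. We can therefore choose $z$ and a base
$\beta_1,\dots,\beta_r$ of $\Psi$ so that $0<z(\alpha)<m$ for all positive $\alpha\in\Psi$.

Let $\vartheta$ be the highest root of $\Psi$. It has height $h_\Psi-1$, so
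\[
h_\Psi-1\le z(\vartheta)\le m-1.
\]
This proves (1). If $h_\Psi=m$, then $z(\beta_i)=1$ for all $i$, which proves (2).

A root $\alpha\in\Psi$ satisfies $(\alpha,y)\equiv d$ exactly when $z(\alpha)=1$ or $z(\alpha)=1-m$. In
the first case $\alpha$ is one of the $\beta_i$. In the second case $\alpha=-\vartheta$, because $z$
is smaller on every other positive root than on $\vartheta$. So there are at most $r+1$
such roots. If there are $r+1$, then all $z(\beta_i)=1$ and $z(\vartheta)=m-1$, so $\Psi$ is
tight. Summing over $\Psi$ gives (3).
\qed

\medskip
If $s=0$, the lemma gives $N(d)\le n$. We shall also use the fact that the only
irreducible root systems with odd Coxeter number are the $A_{m-1}$ with $m$ odd.

\section{$A_n^{(1)}$ case}\label{sec:A}

In this section $\gbar$ is of type $A_n$ and $u>n+1$. This inequality follows from
(\ref{eq:normal}), since $p\ge n+1$.

\subsection{Description of the product}

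Let
\[
Y=\{0,\ y_1,\ y_1+y_2,\ \dots,\ y_1+\cdots+y_n\}\subset\Z/u\Z.
\]
This set has $n+1$ elements, and $y_0,\dots,y_n$ are its cyclic gaps. The residues
$(\alpha,y)$, $\alpha\in\Phi$, are the differences of ordered pairs of distinct elements of
$Y$. Thus
\[
N(d)=|Y\cap(Y+d)|\qquad\mbox{if $u$ does not divide $d$.}
\]
The translations preserving $Y$ form a subgroup $k\Z/u\Z$ of order $g=u/k$. We have
$k\ge2$, because $|Y|<u$. Also $g>1$ exactly when $(y_0,\dots,y_n)$ is fixed by a
nontrivial rotation.

If $k$ divides $d$ and $u$ does not, then $N(d)=n+1$. If $k$ does not divide $d$, then
$Y\cap(Y+d)$ is a proper subset of $Y$, and it is a union of cosets of $k\Z/u\Z$. Hence
\begin{equation}\label{eq:gap}
N(d)\le n+1-g\qquad\mbox{if $k$ does not divide $d$.}
\end{equation}
In particular (C) holds when $g=1$.

\subsection{Description of the partitions}

Suppose $g\ge2$. Define
\[
c(d)=\left\{\begin{array}{ll}
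n-1-N(d)&\mbox{if $k$ does not divide $d$,}\\
k-2&\mbox{if $k$ divides $d$ and $u$ does not,}\\
k-1&\mbox{if $u$ divides $d$.}
\end{array}\right.
\]
These numbers are nonnegative, by (\ref{eq:gap}) and $k\ge2$. Let $\R_y$ be the set of
pairs consisting of a $k$-core and a $c$-coloured partition. Recall that a $k$-core is
a partition with no hook length divisible by $k$. The size of a pair is the sum of
the two sizes.

\begin{theorem}\label{th:A}
With this $\R_y$, we have $\Omega_y(q)=\sum_{\pi\in\R_y}q^{|\pi|}$. Hence (\ref{eq:main}) holds.
\end{theorem}

\Proof
By the decomposition of a partition into its core and quotient \cite[2.7]{JK}, the
$k$-cores have generating function $(q^k;q^k)_\infty^k/(q;q)_\infty$. So the exponent of $1-q^d$
in the generating function of $\R_y$ is as follows.
\begin{itemize}
\item If $k$ does not divide $d$, it is $-1-c(d)=N(d)-n$.
\item If $k$ divides $d$ and $u$ does not, it is $(k-1)-(k-2)=1$.
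\item If $u$ divides $d$, it is $(k-1)-(k-1)=0$.
\end{itemize}
In each case this equals $N(d)-n$. Now apply Proposition \ref{prop:fac}.
\qed

\begin{remark}
In type $A$, exchanging $p$ and $u$ does not always restore {\rm (C)}. For $A_5$, take
$\{0,1,2,4,5,6\}\subset\Z/8\Z$ on one side and $\{0,1,3,4,6,7\}\subset\Z/9\Z$ on the other.
Both sets are periodic.
\end{remark}

\section{$B_n^{(1)}$, $C_n^{(1)}$ and $D_n^{(1)}$ cases}

\begin{theorem}\label{th:BCD}
If $\gbar$ is of type $B_n$, $C_n$ or $D_n$ $(n\ge4$ for $D_n)$ and $u$ is odd, then {\rm (C)} holds.
\end{theorem}

\Proof
Fix $d$ as in section \ref{subsec:roots}. Then $m$ is odd and $m\ge3$. So a tight
component $\Psi$ has type $A_{m-1}$, of even rank.

Use the standard coordinates $e_1,\dots,e_n$. The roots proportional to the $e_i$ form
a sum of systems $A_1$, so $\Psi$ consists of roots $\pm e_i\pm e_j$. An irreducible
subsystem of such roots is either a standard system of type $A$, up to signs of the
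coordinates, or a standard system $D_r$ with $r\ge3$. The only $D_r$ of type $A$ is $D_3$,
whose rank is odd. Hence there are a set $J$ of $m$ indices and signs
$\sigma_i$ $(i\in J)$ such that
\[
\Psi=\{\sigma_ie_i-\sigma_je_j\mid i,j\in J,\ i\ne j\}.
\]

If a root $\alpha$ is orthogonal to $\Psi$, then $\sigma_i(\alpha,e_i)$ is independent of $i\in J$.
A root has at most two nonzero coordinates, and $|J|\ge3$. So these coordinates of
$\alpha$ vanish. It follows that $\sum_{i\in J}\sigma_ie_i$ is orthogonal to all of $\Phi'$, and that
different tight components have disjoint sets $J$.

We have found $s$ independent vectors orthogonal to $\Phi'$. Thus $\rk\Phi'\le n-s$, and
Lemma \ref{lem:key} gives $N(d)\le n$.
\qed

\section{$E_7^{(1)}$, $E_8^{(1)}$ and $F_4^{(1)}$ cases}

Fix $d$ as in section \ref{subsec:roots}. Let $\Phi_1$ be the union of the tight components
of $\Phi'$, and let $\Phi_2$ be the union of the other components.

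\begin{lemma}\label{lem:par}
If $m$ is odd, then some base of $\Phi_1$ is contained in a base of $\Phi$.
\end{lemma}

\Proof
By \cite[VI.1.7, Proposition 24]{Bo}, it suffices to show that every root
$\gamma\in\Phi$ in the linear span of $\Phi_1$ belongs to $\Phi_1$.

The system $\Phi_1$ is a sum of $s$ copies of $A_{m-1}$. Choose its base $\{\beta_i\}$ as in Lemma
\ref{lem:key}(2). The root $\gamma$ pairs integrally with the coroots of $\Phi_1$, so it lies in
the weight lattice of $\Phi_1$. Hence $m\gamma=\sum_ia_i\beta_i$ with $a_i\in\Z$.

Let $\rho_1^\vee$ be the half sum of the positive coroots of $\Phi_1$. Because $m$ is odd,
$\rho_1^\vee$ lies in the coroot lattice of $\Phi_1$. So $\sum_ia_i=m(\gamma,\rho_1^\vee)$ is divisible by
$m$, and
\[
m(\gamma,y)\equiv d\sum_ia_i\equiv0\bmod u.
\]
Thus $\gamma\in\Phi'$. Since $\Phi_2$ is orthogonal to the span of $\Phi_1$, we get $\gamma\in\Phi_1$.
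\qed

\begin{theorem}\label{th:EF}
If $\gbar$ is of type $E_7$, $E_8$ or $F_4$ and $u$ is odd, then {\rm (C)} holds.
\end{theorem}

\Proof
Again $m$ is odd, and we may assume $s\ge1$. By Lemma \ref{lem:par}, the diagram $A_{m-1}$
is a subdiagram of the Dynkin diagram of $\gbar$. So $m$ is one of the primes $3,5,7$.

Rescale the form so that the shortest roots have squared length $2$. Then $Q$ is an
integral lattice, of determinant $2$, $1$ or $4$ for $E_7$, $E_8$ or $F_4$ respectively. So
$Q/mQ$ is an $n$-dimensional nondegenerate quadratic space over $\Z/m\Z$. Let $U_1$ and
$U_2$ be the images in it of $\Z\Phi_1$ and $\Z\Phi_2$. They are orthogonal to each other.
The Gram determinant of a base of any subsystem is its Cartan determinant times a
power of $2$.

By Lemma \ref{lem:par}, $\Z\Phi_1$ is a direct summand of $Q$. Hence $\dim U_1=\rk\Phi_1$. The
Cartan matrix of $A_{m-1}$ has corank one modulo $m$. So the radical of $U_1$ has
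dimension $s$.

A component of $\Phi_2$ has Coxeter number less than $m\le7$. If it is of type $A$, its
Cartan determinant equals its Coxeter number. Otherwise its Cartan determinant is a
power of $2$. In both cases the determinant is prime to $m$. Therefore $U_2$ is
nondegenerate, of dimension $\rk\Phi_2$, and $U_1\cap U_2=0$.

The subspace $U=U_1\oplus U_2$ thus has dimension $\rk\Phi'$, and its radical has dimension
$s$. The radical lies in $U^\perp$, so $s\le n-\rk\Phi'$. Lemma \ref{lem:key} gives $N(d)\le n$.
\qed

\section{$E_6^{(1)}$ and $G_2^{(1)}$ cases}

\begin{theorem}\label{th:EG}
If $\gbar$ is of type $E_6$ or $G_2$ and $u$ is prime to $3$, then {\rm (C)} holds.
\end{theorem}

\Proof
Fix $d$ as before. We may assume $s\ge1$. Then $m$ is prime to $3$, and it is the Coxeter
number of an irreducible subsystem of $\Phi$. Note that if $m=2$, Lemma \ref{lem:key}
shows that $\Phi'$ is a sum of $s$ copies of $A_1$, and that $N(d)\le2s$.

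Let $\gbar=G_2$. The irreducible subsystems are $A_1$, $A_2$ and $G_2$, so $m=2$. Suppose
$s=2$. Then $\Phi'$ consists of $\pm\beta_1,\pm\beta_2$ with $\beta_1,\beta_2$ orthogonal. The vector
$\gamma=(\beta_1+\beta_2)/2$ is a root of $G_2$, and $2(\gamma,y)\equiv2d\equiv0$ mod $u$. This puts $\gamma$
in $\Phi'$, a contradiction. So $s=1$ and $N(d)\le2$.

Let $\gbar=E_6$. The irreducible subsystems are $A_1,\dots,A_5$, $D_4$, $D_5$ and $E_6$. So $m$ is
$2$, $4$, $5$ or $8$, and the tight components are of type $A_1$, $A_3$, $A_4$ or $D_5$
respectively. The subsystems of rank $6$ are $E_6$, $A_5+A_1$ and $3A_2$ \cite{BS}. If
$m\ne2$, this list shows that $\rk\Phi'\le5$. Then $s=1$, since a tight component has rank
at least $3$. Hence $N(d)\le6$.

Finally let $m=2$. The roots of $E_6$ orthogonal to one, two, three or four mutually
orthogonal roots form a system of type $A_5$, $A_3$, $A_1$ or the empty set respectively.
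So $s\le4$, and all quadruples of orthogonal roots are conjugate under $\ol W$. One such
quadruple is $e_1\pm e_2,\ e_3\pm e_4$ in a subsystem $D_4$, and half of its sum is the root
$e_1+e_3$. If $s=4$, we therefore get a root $\gamma\notin\Phi'$ with $2(\gamma,y)\equiv4d\equiv0$
mod $u$. This is a contradiction. So $s\le3$ and $N(d)\le6$.
\qed

\medskip
Theorem \ref{th:crit}, together with section \ref{sec:A} and Theorems \ref{th:BCD},
\ref{th:EF} and \ref{th:EG}, proves Theorem \ref{th:main}.

\section{Demazure crystals and paths}

In this section $u$ satisfies (\ref{eq:normal}), except that in type $A_n$ we only ask that
$u>n+1$. The proofs above show that (\ref{eq:main}) holds under this assumption for all
$p\ge h^\vee$. We put $l=p-h^\vee$.

\subsection{Description by Demazure crystals}

The Demazure crystals $\B_w(\la)$ are finite subsets of $\B(\la)$. They increase with $w$
in the Bruhat order, and their union is $\B(\la)$ \cite{K2}. Hence the series
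\[
\chi^w_{\la,y}(q)=\sum_{b\in\B_w(\la)}\ \sum_{\pi\in\R_y}q^{\deg b+|\pi|}
\]
increase coefficientwise to $\chi_{\la,y}(q)$. Each is $\Omega_y(q)$ times a specialized Demazure
character.

Let $\geh$ be $A_n^{(1)}$, $B_n^{(1)}$, $C_n^{(1)}$ or $D_n^{(1)}$, and let $l\ge1$. Take the perfect crystal
$B$ of level $l$ used in \cite{KMOTU} (see \cite{KMN2,KKM}), and let $H$ be its energy function.
By \cite{KMN1}, $\B(\la)$ is the set of paths ${\bf b}=\cdots\ot b_2\ot b_1$ in $B$ which agree with
the ground state path $\cdots\ot\ol b_2\ot\ol b_1$ in all but finitely many places. Moreover
$\la-\wt{\bf b}={\cal E}({\bf b})\delta-\omega({\bf b})$, where
\begin{eqnarray*}
{\cal E}({\bf b})&=&\sum_{j\ge1}j\left(H(b_{j+1}\ot b_j)-H(\ol b_{j+1}\ot\ol b_j)\right),\\
\omega({\bf b})&=&\sum_{j\ge1}(\wt b_j-\wt\ol b_j)\in Q.
\end{eqnarray*}
Substituting this in (\ref{eq:main}) gives

\begin{corollary}
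In the classical types,
\[
\chi_{\la,y}(q)=\sum_{\bf b}\ \sum_{\pi\in\R_y}
q^{u{\cal E}({\bf b})-(\omega({\bf b}),y)+|\pi|},
\]
where ${\bf b}$ runs over all such paths, with no restriction on heights.
\end{corollary}

For $\la=l\La_0$ and any $L\ge1$, it is shown in \cite{KMOTU} that the paths with
$b_j=\ol b_j$ for $j>L$ form a Demazure crystal. Truncating the sum at length $L$ therefore
gives one of the series $\chi^w_{\la,y}$.

\subsection{Fermionic sums and inequalities}

Let $\gbar$ be simply laced and $l\ge1$. For $\gamma=\sum_im_i\alpha_i\in Q$ with all $m_i\ge0$, put
$(t;t)_\gamma=\prod_i\prod_{j=1}^{m_i}(1-t^j)$. The following formula was conjectured in
\cite{KNS} and proved in \cite{BKP}. With $t=e^{-\delta}$,
\[
e^{-l\La_0}\ch V(l\La_0)=\frac1{(t;t)_\infty^n}
\sum_{\gamma_1,\dots,\gamma_l}
\frac{t^{F(\gamma)}\,e^{\gamma_1+2\gamma_2+\cdots+l\gamma_l}}
{(t;t)_{\gamma_1}\cdots(t;t)_{\gamma_{l-1}}}.
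\]
Here $F(\gamma)=\frac12\sum_{a,b=1}^l\min(a,b)(\gamma_a,\gamma_b)$. The vectors
$\gamma_1,\dots,\gamma_{l-1}$ run over the nonnegative cone of $Q$, and $\gamma_l$ runs over $Q$.
Specializing, we obtain

\begin{corollary}
For simply laced $\gbar$,
\[
\chi_{l\La_0,y}(q)=\frac{\sum_{\pi\in\R_y}q^{|\pi|}}{(q^u;q^u)_\infty^n}
\sum_{\gamma_1,\dots,\gamma_l}
\frac{q^{uF(\gamma)-(\gamma_1+2\gamma_2+\cdots+l\gamma_l,\,y)}}
{(q^u;q^u)_{\gamma_1}\cdots(q^u;q^u)_{\gamma_{l-1}}}.
\]
\end{corollary}

The vacuum module has $\ol\la=\mu=0$, and this label is preserved when $p$ and $u$ are
exchanged. So the vacuum character of every minimal model of type $A$, $D$ or $E$ has a
subtraction-free multisum. (For $l=0$ the character is the sum over $\R_y$ alone.)

The set $\R_y$ does not depend on $p$. This lets us compare different models, in any type.

\begin{corollary}
For all dominant integral weights $\la,\eta$ of $\geh$, the series $\chi_{\la+\eta,y}(q)-\chi_{\la,y}(q)$
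has nonnegative coefficients.
\end{corollary}

\Proof
The crystals $\B(\la)$ and $\B(\la+\eta)$ are identified with subsets of $\B(\infty)$, the first
contained in the second, and the inclusion preserves $\deg b$ \cite{K1,K2}. By
(\ref{eq:main}), the difference counts the pairs $(b,\pi)$ with $b$ outside $\B(\la)$.
\qed

\section{Discussion}

Let $\gbar$ be simply laced, and let $p/v-h$ be an admissible level. The branching
functions for the tensor product of an admissible module of this level with an
integrable module of level one are characters of $\W(p,p+v)$ \cite{KW,ACL}.
Theorem \ref{th:main} therefore gives a crystal formula for all these branching
functions, including those of $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$. The crystal that appears
is not that of the level one factor. It has level $p-h$ or $p+v-h$.

We have not been able to treat an integrable factor of higher level. Proposition
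\ref{prop:fac} works because each term of (\ref{eq:fkw}) is a single power of $q$ times a
common factor. At higher level the terms carry different string functions, and the
sum is no longer a specialized numerator. For $A_1^{(1)}$, configuration sums for this
problem are studied in \cite{TP}.

Theorem \ref{th:main} is a statement about characters. We do not construct a basis of
the $W$-algebra module indexed by $\B(\la)\times\R_y$. Nor do we give a bijection between
this set and the restricted paths or cylindric partitions of type $A$. Either would
explain why the crystal of an integrable module appears in a non-unitary model.

\end{document}
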